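\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{frontmatter}

\title{A first-moment proof of the exponential law for least singular values of Gaussian row submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $N\times m$ real or complex Gaussian matrix with $N/m\to\gamma>1$. Shmalo proved that its
worst square row submatrix has least singular value $\binom Nm^{-1/d}e^{o_P(m)}$, where $d=1$ over $\R$
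and $d=2$ over $\C$. We give a short proof that uses only first moments. One double count and one
estimate in a two-dimensional subspace yield a linear recursion, in the number of rows, for the
probability that no square submatrix is nearly singular. No correlation between two submatrices or two
hyperplanes has to be estimated. The argument treats both fields at once, and it replaces the
$O(m^{-1})$ deviation probability of the original theorem by $e^{-cm}$.
\end{abstract}

\begin{keyword}
Gaussian matrices \sep least singular value \sep double counting \sep pivotal row \sep phase retrieval
\MSC[2020] 60B20 \sep 15B52 \sep 15A18 \sep 42C15
\end{keyword}

\end{frontmatter}

\section{Introduction}

A tall random matrix has exponentially many square row submatrices, and a union bound limits how close
to singular the worst of them can be. For Gaussian matrices this limit is attained on the exponential
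scale, although the submatrices share most of their randomness. The purpose of this paper is to prove
that fact without analysing their correlations.

Throughout, $\F$ is $\R$ or $\C$, and $d=\dim_\R\F$. A standard Gaussian over $\R$ has law $N(0,1)$,
and one over $\C$ has independent $N(0,1/2)$ real and imaginary parts. Spans and dimensions are taken
over $\F$. Writing $A_T$ for the rows of $A\in\F^{N\times m}$ with indices in $T$, set
\[
  M_m(A)=\min_{T\subset[N],\ |T|=m}\sigma_{\min}(A_T),
  \qquad
  h(\gamma)=\gamma\log\gamma-(\gamma-1)\log(\gamma-1).
\]

\begin{theorem}[Exponential law]\label{thm:main}
Suppose that $N_m/m\to\gamma>1$ and that the entries of $A_m\in\F^{N_m\times m}$ are independent
standard Gaussians. For each $\varepsilon>0$ there is $c=c(\gamma,\varepsilon)>0$ such that, for all
large $m$,
\begin{equation}\label{eq:main}
  \PP\left\{\left|\frac1m\log M_m(A_m)+\frac{h(\gamma)}d\right|>\varepsilon\right\}\le e^{-cm}.
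\end{equation}
In particular, $\frac1m\log M_m(A_m)\to-h(\gamma)/d$ in probability, and the probability in
\eqref{eq:main} is $O(m^{-1})$.
\end{theorem}

The last sentence is the theorem of Shmalo \cite[Theorem~1.1]{Shmalo}, where the rate $O(m^{-1})$ is
obtained under the further assumption $N_m=\gamma m+O(1)$. The exponent corresponds to the value of
$t$ at which $\binom{N_m}m t^d=1$. The lower bound on $M_m$ is routine, and the difficulty is to show
that some submatrix reaches this scale.

Exponential upper and lower bounds with unmatched rates were found earlier by Rademacher and Shu
\cite{RS}. The proofs of the sharp rate that we know of all use the second moment method. Shmalo counts
the hyperplanes, spanned by $m-1$ rows, that pass close to one further row. He needs the second moment
of this count up to a factor $1+O(m^{-1})$. It is obtained from the joint law of two normals, a
bivariate Gaussian estimate with its exact leading constant, gamma and beta integrals for the two
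fields, and the distribution of the overlap of two row sets \cite[Lemmas~4.1--4.3]{Shmalo}. Yang, Wen
and Shmalo \cite{YWS} treat real subgaussian entries with bounded density. They show that few pairs of
normals are nearly parallel, and they amplify the resulting second-moment bound with reserved rows.
Wen, H\"aggblom and Yang \cite{WHY} extend this approach to submatrices with surplus rows; their
argument already gives an exponentially small deviation probability over $\R$. For $\F=\R$ and
$N_m=2m-1$, H\"aggblom \cite{Haggblom} uses a finer overlap analysis to locate $M_m$ up to an
arbitrarily slowly diverging factor. We do not recover that refinement.

Our proof works directly with the probability $q_n$ that $n$ Gaussian rows contain no nearly singular
square submatrix. Add a new row $x$ to such a family. On average, $x$ is close to very many of the
hyperplanes spanned by the old rows. Any one of these hyperplanes suffices to create a nearly singular
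submatrix, so many of the rows spanning the others are dispensable: after such a row $a_i$ is deleted,
$x$ still creates the first nearly singular submatrix. This last event has probability $q_{n-1}-q_n$
and does not involve $a_i$. We may therefore integrate over $a_i$, which is a computation in a plane.
The outcome is
\[
  q_n\le K\,(q_{n-1}-q_n)+(\text{an exponentially small term})
\]
with $K$ bounded, so $q_n$ decays geometrically until it is exponentially small. The only
distributional estimates needed are the small-ball bounds for one Gaussian scalar and for one uniform
direction in $\F^2$.

Several ingredients come from earlier work. The lower bound is the union bound of \cite{Shmalo}, with
the standard passage from singular values to distances (compare \cite{RV}). Testing a row against the
hyperplanes spanned by other rows is the starting point of \cite{RS,Shmalo}. Spending a small
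proportion of the rows on amplification, and discarding by a crude count the row sets close to a given
one, both appear in \cite{YWS}. The comparison with one fixed hyperplane was suggested by proofs of the
spread lemma \cite{ALWZ,MNSZ}, and reading $q_{n-1}-q_n$ as the probability that a row is pivotal is
analogous to the Margulis--Russo formula \cite{Russo}. The contribution here is the recursion,
Lemma~\ref{lem:recursion}, which takes the place of the second moment.

The question arose in real phase retrieval. For $A\in\R^{(2m-1)\times m}$, Balan and Wang \cite{BW}
measure the stability of the map $x\mapsto|Ax|$ by
\[
  \omega(A)=\min_{J\subset[2m-1]:\ \rank(A_J)<m}\sigma_m(A_{J^c}).
\]
Open Problem 21 of \cite{Randomstrasse} concerns the size of $\omega(A)$ for Gaussian $A$. As in
\cite[Corollary~1.2]{Shmalo}, the answer follows from the case $\gamma=2$.

\begin{corollary}[Critical phase retrieval]\label{cor:bw}
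Let $A_m$ be a $(2m-1)\times m$ real standard Gaussian matrix, and let $R_m$ be the largest norm of one
of its rows. For each $\varepsilon>0$ there is $c>0$ such that, for all large $m$,
\[
  \PP\left\{\left|\tfrac1m\log\omega(A_m)+\log4\right|>\varepsilon\right\}\le e^{-cm}.
\]
For fixed $C,b>0$, the probability that $\omega(A_m)\le CR_mb^m$ tends to $1$ if $b>1/4$ and to $0$ if
$b<1/4$.
\end{corollary}

\section{One-matrix estimates and binomial counts}

We collect three standard facts, with their proofs.

\begin{lemma}[Distances]\label{lem:distance}
Let $Q\in\F^{m\times m}$, and let $\Delta$ be the least distance from a row of $Q$ to the span of the
other rows. Then $\sigma_{\min}(Q)\le\Delta\le\sqrt m\,\sigma_{\min}(Q)$.
\end{lemma}

\begin{proof}
The numbers $\sigma_{\min}(Q)$ and $\Delta$ are the minima over $w\ne0$ of
$\|Q^{\mathsf T}w\|_2/\|w\|_2$ and $\|Q^{\mathsf T}w\|_2/\|w\|_\infty$, respectively, and
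$\|w\|_\infty\le\|w\|_2\le\sqrt m\,\|w\|_\infty$.
\end{proof}

\begin{lemma}[Small balls]\label{lem:small}
Let $g$ be a standard Gaussian over $\F$, and let $\theta$ be uniform on the unit sphere of $\F^2$.
For $s>0$,
\[
  \PP\{|g|\le s\}\le s^d,\qquad \PP\{|\theta_1|\le s\}\le s^d.
\]
If $s\le1$, then also $\PP\{|g|\le s\}\ge s^d/2$.
\end{lemma}

\begin{proof}
We may assume $s\le1$. The first probability is $\sqrt{2/\pi}\int_0^se^{-y^2/2}\,dy$ over $\R$ and
$1-e^{-s^2}$ over $\C$. As a function of $s^d$ it is concave, starts from $0$ with slope at most $1$,
and exceeds $1/2$ at $1$. The second probability is $\frac2\pi\arcsin s\le s$ over $\R$. Over $\C$ it
is $s^2$, because $|\theta_1|^2$ is uniform on $[0,1]$.
\end{proof}

\begin{lemma}[Binomial counts]\label{lem:binomial}
If $n_m/m\to\alpha>1$, then $\binom{n_m}m$ and $\binom{n_m}{m-1}$ are both $e^{h(\alpha)m+o(m)}$.
For $1\le r\le n$, the set $[n]$ has at most $(en/r)^r$ subsets of size at most $r$.
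\end{lemma}

\begin{proof}
The first claim is Stirling's formula. The second follows from
$(r/n)^r\sum_{j\le r}\binom nj\le(1+r/n)^n\le e^r$.
\end{proof}

We use freely that the coordinates of a standard Gaussian vector in any orthonormal basis are
independent standard Gaussians. In particular, its distance to a fixed hyperplane has the law of $|g|$,
and $m$ independent such vectors in $\F^m$ are almost surely linearly independent.

\section{Lower bound: summing over all submatrices}

\begin{proposition}[Lower estimate]\label{prop:lower}
In the setting of Theorem~\ref{thm:main}, let $\varepsilon>0$ and
$t=e^{-(h(\gamma)/d+\varepsilon)m}$. Then $\PP\{M_m(A_m)\le t\}\le e^{-d\varepsilon m+o(m)}$.
\end{proposition}

\begin{proof}
If $M_m(A_m)\le t$, then by Lemma~\ref{lem:distance} some row of some square submatrix is within
$\sqrt m\,t$ of the span of the other rows of that submatrix. By Lemmas~\ref{lem:small}
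and~\ref{lem:binomial}, this has probability at most
$\binom{N_m}m\,m\,(\sqrt m\,t)^d=e^{-d\varepsilon m+o(m)}$.
\end{proof}

\section{Upper bound: adding one row at a time}\label{sec:upper}

Fix $m\ge2$ and $0<t\le1$, and put $p=\PP\{|g|\le t\}$. Call a finite family of vectors in $\F^m$
\emph{good} if every $m$ of its members form a matrix with least singular value greater than $t$.
Subfamilies of a good family are good. Let $q_n$ be the probability that $n$ independent standard
Gaussian vectors form a good family, so that $\PP\{M_m(A_m)>t\}=q_{N_m}$.

Let $n\ge m$, let $a_1,\dots,a_n,x$ be independent standard Gaussian vectors in $\F^m$, and write
$H_S=\operatorname{span}\{a_j:j\in S\}$. For $S\subset[n]$ with $|S|=m-1$ and for $i\in[n]$, define the
events
\begin{align*}
  E_S&=\{\dist(x,H_S)\le t\},\\
  F&=\{(a_j)_{j\in[n]}\text{ is good}\},\\
  G_i&=\{(a_j)_{j\ne i}\text{ is good, but is no longer good once $x$ is added}\}.
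\end{align*}
The event $G_i$ does not involve $a_i$, and
\begin{equation}\label{eq:basic}
  \PP(F\cap E_S)=p\,q_n,\qquad \PP(G_i)=q_{n-1}-q_n.
\end{equation}

\subsection{Plane geometry}

\begin{lemma}[Integrating out one row]\label{lem:plane}
For $i\in S$ and $\eta>0$,
\[
  \PP(F\cap E_S\cap G_i)\le\eta^dp\,q_n+(t/\eta)^d(q_{n-1}-q_n).
\]
\end{lemma}

\begin{proof}
The space $V=H_{S\setminus\{i\}}^\perp$ is almost surely two-dimensional. Let $\rho$ be the length of
the projection of $x$ onto $V$. Choose an orthonormal basis $u,v$ of $V$, depending only on the $a_j$,
with $u\perp a_i$. Then $E_S=\{|\langle x,u\rangle|\le t\}$. We split according to the size of $\rho$.

First condition on everything except $x$. This determines $F$, $u$ and $v$, and leaves
$\langle x,u\rangle$ and $\langle x,v\rangle$ independent standard Gaussians. Since
$|\langle x,v\rangle|\le\rho$, Lemma~\ref{lem:small} gives
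\[
  \PP(F\cap E_S\cap\{\rho\le\eta\})\le\eta^dp\,q_n.
\]

Next condition on everything except $a_i$. This determines $G_i$, $V$ and $\rho$. The projection of
$a_i$ onto $V$ spans a uniformly distributed line, so the perpendicular line $\F u$ is uniform as well.
Hence $|\langle x,u\rangle|$ has the law of $\rho|\theta_1|$, and Lemma~\ref{lem:small} gives
\[
  \PP(G_i\cap E_S\cap\{\rho>\eta\})\le(t/\eta)^d\,\PP(G_i).
\]
Add the two bounds and use \eqref{eq:basic}.
\end{proof}

\subsection{The first moment}

\begin{lemma}[Recursion]\label{lem:recursion}
For integers $1\le r\le m\le n$,
\begin{equation}\label{eq:recursion}
  q_n\le\frac{8m^2}{r^2}\,(q_{n-1}-q_n)+\frac{4\,(en/r)^{2r}}{\binom n{m-1}t^d}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=\binom n{m-1}$ and $B=(en/r)^{2r}$. With $S$ ranging over the $(m-1)$-subsets of $[n]$, we claim
that pointwise
\begin{equation}\label{eq:count}
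  r\Bigl(\sum_S\one_{F\cap E_S}-B\Bigr)\le\sum_S\sum_{i\in S}\one_{F\cap E_S\cap G_i}.
\end{equation}
The left side is negative unless $F\cap E_{S_0}$ occurs for some $S_0$, so fix such a set $S_0$. By
Lemma~\ref{lem:distance}, the family consisting of $(a_j)_{j\in S_0}$ and $x$ is not good. Since $F$
occurs, it follows that $G_i$ occurs for every $i\notin S_0$. Thus every $S$ counted on the left
contributes at least $|S\setminus S_0|$ on the right. A set $S$ is determined by the two sets
$S\setminus S_0$ and $S_0\setminus S$, which have equal size. By Lemma~\ref{lem:binomial}, at most $B$
sets $S$ therefore have $|S\setminus S_0|<r$. This proves \eqref{eq:count}.

Take expectations in \eqref{eq:count}. By \eqref{eq:basic}, Lemma~\ref{lem:plane} and the bound
$t^d\le2p$,
\[
  r\,(Lp\,q_n-B)\le Lmp\,\bigl(\eta^dq_n+2\eta^{-d}(q_{n-1}-q_n)\bigr).
\]
Choose $\eta^d=r/(2m)$ and divide by $rLp$ to get
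\[
  q_n-\frac B{Lp}\le\frac{q_n}2+\frac{4m^2}{r^2}(q_{n-1}-q_n).
\]
Rearranging, and using $t^d\le2p$ once more, gives \eqref{eq:recursion}.
\end{proof}

\begin{proposition}[Upper estimate]\label{prop:upper}
In the setting of Theorem~\ref{thm:main}, let $0<\varepsilon<h(\gamma)/d$ and
$t=e^{-(h(\gamma)/d-\varepsilon)m}$. There is $c=c(\gamma,\varepsilon)>0$ such that
$\PP\{M_m(A_m)>t\}\le e^{-cm}$ for all large $m$.
\end{proposition}

\begin{proof}
Write $N=N_m$, and let $r=\lceil\delta m\rceil$ for a fixed $0<\delta<\min\{1,\gamma-1\}$. Then
$r\le m\le N-r$ for large $m$. Set
\[
  K=\frac8{\delta^2},\qquad \beta=\frac{4\,(eN/r)^{2r}}{\binom{N-r}{m-1}t^d}.
\]
For $N-r<n\le N$, Lemma~\ref{lem:recursion} gives $q_n\le K(q_{n-1}-q_n)+\beta$, that is,
$q_n-\beta\le\frac K{K+1}(q_{n-1}-\beta)$. Applying this $r$ times and using $q_{N-r}\le1$, we obtain
\[
  q_N\le\Bigl(\frac K{K+1}\Bigr)^{\delta m}+\beta.
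\]
The first term is exponentially small. For the second, Lemma~\ref{lem:binomial} gives
\[
  \lim_{m\to\infty}\frac1m\log\beta
  =2\delta\log\frac{e\gamma}\delta+h(\gamma)-h(\gamma-\delta)-d\varepsilon.
\]
The right side tends to $-d\varepsilon$ as $\delta\to0$, so it is negative for a small enough
$\delta=\delta(\gamma,\varepsilon)$.
\end{proof}

\section{Deduction of the theorem and of the phase retrieval corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $\varepsilon$ enlarges the event in \eqref{eq:main}, so we may assume
$\varepsilon<h(\gamma)/d$. Add the bounds of Propositions~\ref{prop:lower} and~\ref{prop:upper}, and
decrease $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bw}]
Almost surely, the rows indexed by $J$ have rank less than $m$ exactly when $|J|\le m-1$, that is, when
$|J^c|\ge m$. Deleting rows cannot increase $\sigma_m$, so $\omega(A_m)=M_m(A_m)$. Since $h(2)=\log4$,
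the first claim is a case of \eqref{eq:main}. Next, $\PP\{R_m<1\}\le\PP\{|g|<1\}^m\to0$, and Markov's
inequality for the fourth power of a row norm gives $\PP\{R_m>m\}\le(2m-1)m(m+2)/m^4\to0$. Hence
$\frac1m\log(\omega(A_m)/R_m)\to-\log4$ in probability, which implies the second claim.
\end{proof}

\section{Universality for rows with dependent entries}

This section is not needed for Theorem~\ref{thm:main}. It records that the proof uses the law of a row
only through its two-dimensional projections.

\begin{proposition}[Two-dimensional marginals suffice]\label{prop:universal}
Fix $0<\kappa<1$, and let $N_m/m\to\gamma>1$. Let the rows of $A_m$ be independent copies of a random
vector $X\in\F^m$. Suppose that the projection of $X$ onto each two-dimensional subspace has a density
$\varphi$ with
\[
  \kappa\,\one_{\{\|z\|\le\kappa\}}\le\varphi(z)\le\kappa^{-1}e^{-\kappa\|z\|}.
\]
Then \eqref{eq:main} holds for all large $m$, with $c=c(\gamma,\varepsilon,\kappa)>0$.
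\end{proposition}

\begin{proof}
Integrating the bounds on $\varphi$ yields $C=C(\kappa)\ge1$ such that, for orthonormal $u,v$, all
$s,\eta>0$ and $0<t\le1$,
\begin{gather*}
  \PP\{|\langle X,u\rangle|\le s\}\le Cs^d,\qquad
  \PP\{|\langle X,u\rangle|\le t\}\ge t^d/C,\\
  \PP\{|\langle X,u\rangle|\le t,\ |\langle X,v\rangle|\le\eta\}\le C(t\eta)^d.
\end{gather*}
By integration along rays, we may also assume that the direction of each two-dimensional projection of
$X$ has density at most $C$ with respect to the uniform law.

The first inequality shows that any $m$ rows are almost surely linearly independent, and it gives
Proposition~\ref{prop:lower}. The remaining bounds give $\PP(F\cap E_S)\ge t^dq_n/C$ and, by the two
conditionings in Lemma~\ref{lem:plane},
\[
  \PP(F\cap E_S\cap G_i)\le Ct^d\bigl(\eta^dq_n+\eta^{-d}(q_{n-1}-q_n)\bigr).
\]
Inequality \eqref{eq:count} is deterministic. Taking expectations in it, with $\eta^d=r/(2C^2m)$, we
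find
\[
  q_n\le\frac{4C^4m^2}{r^2}\,(q_{n-1}-q_n)+\frac{2C\,(en/r)^{2r}}{\binom n{m-1}t^d}.
\]
This is \eqref{eq:recursion} with other constants. The proof of Proposition~\ref{prop:upper} now
applies with $K=4C^4/\delta^2$ and with $\beta$ multiplied by $C/2$.
\end{proof}

\end{document}
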